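\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate,shuffle,hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\bL}{\overline{\Lambda}}
\newcommand{\Fenz}{\mathfrak{F}}
\DeclareRobustCommand{\bi}{\genfrac{(}{)}{0pt}{}}

\title[Coxeter symbols and the Steinberg algebra]{Coxeter symbols and the Koszul property of the Steinberg algebra}
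\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The period relations behind the formal double zeta and double Eisenstein spaces are the defining relations of the Steinberg algebra of $\Z$. Charlton--Radchenko--Rudenko conjectured that its quadratic dual is spanned by the symbols of multiple polylogarithms. We prove that this conjecture, in depths at most $n$, is equivalent to the vanishing of the off-diagonal bar homology in degrees at most $n$ and in all ranks, for the Steinberg algebra together with a family of its subalgebras. In particular, the conjecture implies that the Steinberg algebra is Koszul, and its integral form implies Rognes' connectivity conjecture for $\Z$. Neither conjecture is proved here.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Steinberg module} $\St(\Z^d)$ is generated by alternating symbols $[v_1,\dots,v_d]$, indexed by $d$-tuples of independent lines in $\Q^d$. For $d=2$, its defining relation is
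\begin{equation}\label{eq:threeterm}
[a,b]+[b,c]+[c,a]=0\,.
\end{equation}
This relation underlies the theory of double zeta values. It is the three-term relation for the period polynomials in the work of Gangl--Kaneko--Zagier, \cite{GKZ}, and for the bi-period polynomials of Bachmann--K\"uhn--Matthes, \cite{BKM}. For a product of two Kronecker functions it becomes the Fay identity. In both papers, solutions of \eqref{eq:threeterm} are used to solve the double shuffle equations in depth two.

Since the work of Goncharov, \cite{Go}, one expects a similar connection between $\St(\Z^d)$ and multiple polylogarithms in every depth $d$. It can be formulated in terms of the bar complex
\begin{equation}\label{eq:bar}
B_j(\St)(\Z^d)=\bigoplus_{\substack{\Z^d=L_1\oplus\dots\oplus L_j\\ L_i\neq 0}}\St(L_1)\otimes\dots\otimes\St(L_j)\,,
\end{equation}
and it leads to two questions. The first is whether the top homology of \eqref{eq:bar} is spanned by the symbols of the multiple polylogarithms $\operatorname{Li}_{1,\dots,1}$ in unimodular monomials, which we call \emph{Coxeter symbols}. With rational coefficients, this was conjectured by Charlton--Radchenko--Rudenko, \cite[Conjecture 3]{CRR}. The second is whether all other homology groups vanish, that is, whether $\St$ is \emph{Koszul}. By work of Miller--Patzt--Wilson, \cite{MPW}, this is equivalent to Rognes' connectivity conjecture for $\Z$, \cite{Ro}.

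If $\Z$ is replaced by a field, both questions have a positive answer, \cite{MNP,MPW,CRR}. Over $\Z$, the vanishing in degrees one and two amounts to the theorems of Ash--Rudolph, \cite{AR}, and Bykovski\u{\i}, \cite{By}, and the next syzygies of the Steinberg module were determined in \cite{BMPSW}.\footnote{Rognes made his conjecture for all Euclidean domains. In this generality it has recently been disproved, \cite{Cx}.} In \cite{CRR}, the two conjectures appear as separate hypotheses, which together imply the conjecture of Church--Farb--Putman, \cite{CFP}, on the cohomology of $\SL_d(\Z)$.

In this paper, we show that the first conjecture implies the second. More precisely, if the Coxeter symbols span the top homology in the ranks $1,\dots,n$, then
\[
H_j\big(B(\St)\big)(\Z^d)=0\qquad\text{for all } j\leq n \text{ and all } d>j\,.
\]
Thus a statement about finitely many ranks controls every rank. The same conclusion holds for the subalgebras $\St_\Sigma$ attached to \emph{slabs} $\Sigma$, which are sets of lines on which a linear form is bounded. In this form the result has a converse: given the cases of smaller rank, the first conjecture in rank $n$ is equivalent to the vanishing of a single homology group of one explicit slab in rank $n+1$ (Theorem \ref{thm:main}). We stress that we do not prove either conjecture. The equivalence is unconditional, whereas the application to Rognes' conjecture is conditional.

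The proof adds the lines one at a time, in order of increasing height. Filtrations of this kind go back to Maazen, \cite{Ma}, and are used in \cite{CP,BMPSW} and in the proof of Bykovski\u{\i}'s theorem in \cite{CRR}; Steinberg modules of restricted sets of lines are also studied in \cite{Xu}. Our additional input consists of two observations. Because of the shuffle product, the contribution of one line is acyclic below the top degree as soon as a certain map between \emph{top} homology groups is surjective. This is a variant of the freeness theorem of Milnor--Moore, \cite{MM}, and of Levin's theory of large homomorphisms, \cite{Le}. Moreover, every Coxeter symbol lies in the image of that map, by division with remainder.

\section{The Steinberg algebra}

Throughout, $\kk$ denotes $\Z$ or $\Q$. A \emph{lattice} is a free abelian group of finite rank, and a \emph{line} is a direct summand of rank one. We denote a line by either of its generators.

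\begin{definition}
For a lattice $L$ of rank $d\geq1$, the \emph{Steinberg module} $\St(L)$ is the $\kk$-module generated by symbols $[v_1,\dots,v_d]$, where the $v_i$ are lines in $L$. The symbols are alternating, vanish if the $v_i$ are linearly dependent, and satisfy
\begin{equation}\label{eq:simplex}
\sum_{i=0}^d(-1)^i[v_0,\dots,\widehat{v_i},\dots,v_d]=0\,.
\end{equation}
We put $\St(0)=\kk$. Inside a symbol, a nonzero vector stands for the line containing it.
\end{definition}

By \cite{LS}, $\St(L)$ is the top reduced homology of the Tits building of $L\otimes\Q$. In particular it is free. For $d=2$, it is the module of degree zero divisors on the set of lines, with $[a,b]=(b)-(a)$.

Fix a lattice $\Lambda$. A \emph{graded module} over $\Lambda$ is a family $M$ of free $\kk$-modules $M(L)$, indexed by the direct summands $L$ of $\Lambda$. We write $M_r$ for its part in rank $r$, and define
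\[
(M\otimes N)(L):=\bigoplus_{L=L_1\oplus L_2}M(L_1)\otimes_\kk N(L_2)\,.
\]
Submodules of free $\kk$-modules are free, and tensoring with a free module preserves kernels. We use both facts without further mention. An \emph{algebra} over $\Lambda$ is a graded module $A$ with $A(0)=\kk$ and an associative unital product $A\otimes A\rightarrow A$, such that $ab=(-1)^{rs}ba$ for $a\in A_r$ and $b\in A_s$. Concatenation of symbols makes $\St$ an algebra, the \emph{Steinberg algebra} of \cite{MNP}.

For a right $A$-module $M$, the \emph{bar complex} is given by $B_j(M,A):=M\otimes (A_{>0})^{\otimes j}$, with
\[
\partial(m|a_1|\cdots|a_j)=ma_1|a_2|\cdots|a_j+\sum_{i=1}^{j-1}(-1)^i\,m|a_1|\cdots|a_ia_{i+1}|\cdots|a_j\,.
\]
We put $B(A):=B(\kk,A)$. The complex $B(A,A)$ is acyclic in positive rank, by the usual contracting homotopy. In rank $d$, the top term of $B(A)$ is $A_1^{\otimes d}$, and its cycles are
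\[
K^A_d:=\bigcap_{i=1}^{d-1}\ker(\mu_i)\subset A_1^{\otimes d}\,,
\]
where $\mu_i$ multiplies the $i$-th and the $(i+1)$-st letter. It follows that $K^A_d\subset K^A_i\otimes K^A_{d-i}$. We abbreviate $K:=K^{\St}$.

\begin{definition}
For $n\geq0$, an algebra $A$ is \emph{$n$-Koszul} if $H_j(B(A))(L)=0$ whenever $j\leq n$ and $j<\rk L$. It is \emph{Koszul} if it is $n$-Koszul for all $n$.
\end{definition}

Words lying over independent summands, whose sum is again a summand, can be multiplied by the shuffle product $\shuffle$, taken without signs.

\begin{lemma}\label{lem:shuffle}
For every algebra $A$, the shuffle product maps $K^A\otimes K^A$ to $K^A$.
\end{lemma}
\begin{proof}
Apply $\mu_i$ to $x\shuffle y$. A shuffle in which the positions $i$ and $i+1$ come from the same factor contributes zero. The other shuffles cancel in pairs, since letters anticommute.
\end{proof}

\begin{definition}\label{def:cox}
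Let $y_1,\dots,y_d$ be a basis of $L$, and put $y_0=0$. The \emph{Coxeter symbol} $C(y_1,\dots,y_d)\in\St_1^{\otimes d}(L)$ is defined by $C(\varnothing)=1$ and
\begin{equation}\label{eq:cox}
C(y_1,\dots,y_d):=\sum_{i=1}^d C(y_1,\dots,\widehat{y_i},\dots,y_d)\otimes\big([y_i-y_{i-1}]-[y_{i+1}-y_i]\big)\,,
\end{equation}
where the term $[y_{d+1}-y_d]$ is omitted.
\end{definition}

Notice that every letter of a Coxeter symbol is one of the lines $y_i-y_j$ with $0\leq j<i\leq d$. The following two properties are known, see \cite{CRR}, and we include the short proof.

\begin{proposition}\label{prop:cox}
Coxeter symbols lie in $K$. The shuffle product of two Coxeter symbols $C(\mathbf y)$ and $C(\mathbf y')$ is the sum of the $C(\mathbf z)$ over all shuffles $\mathbf z$ of the sequences $\mathbf y$ and $\mathbf y'$.
\end{proposition}
\begin{proof}
By induction, it suffices to consider $\mu_{d-1}$. Apply \eqref{eq:cox} twice, and collect the terms in which $y_i$ and $y_j$ have been removed, where $i<j$. If $j>i+1$, the two orders of removal give the same two factors in opposite order, and they cancel. If $j=i+1$, put $a=y_i-y_{i-1}$, $b=y_{i+1}-y_i$ and $c=y_{i+2}-y_{i+1}$. Then we obtain
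\begin{align*}
&([a+b]-[c])([a]-[b])+([a]-[b+c])([b]-[c])\\
&\quad=\big([a,b]+[b,a+b]+[a+b,a]\big)-\big([b,c]+[c,b+c]+[b+c,b]\big)=0\,,
\end{align*}
where all terms containing $c$ are omitted if $j=d$.

For the second statement, expand each $C(\mathbf z)$ by \eqref{eq:cox}. Fix the removed vector, say $y_i$, and the shuffle of the remaining vectors. The vector $y_i$ can occupy any position between $y_{i-1}$ and $y_{i+1}$, and the sum of the corresponding last factors telescopes to $[y_i-y_{i-1}]-[y_{i+1}-y_i]$. The claim follows by induction from the recursive definition of $\shuffle$.
\end{proof}

For $d\geq1$, we consider the statement
\begin{equation*}\tag{$\mathrm{C}_d$}
K(\Z^d)\text{ is spanned over $\kk$ by Coxeter symbols.}
\end{equation*}

\begin{remark}
\begin{enumerate}[(i)]
\item The recursion \eqref{eq:cox} is the differential equation of the multiple polylogarithm $\operatorname{Li}_{1,\dots,1}(x^{y_d-y_{d-1}},\dots,x^{y_1-y_0})$ modulo logarithms of monomials. Hence $C(y_1,\dots,y_d)$ is its truncated symbol in the sense of \cite{CRR}. For $\kk=\Q$, the statement $(\mathrm C_d)$ is the surjectivity asserted in \cite[Conjecture 3]{CRR}.
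\item For $\kk=\Q$, passing to annihilators gives the following form of $(\mathrm C_d)$. A function on ordered bases of $\Z^d$, taken up to signs, which vanishes on all Coxeter symbols is a sum of $d-1$ functions, the $i$-th of which factors through $\mu_i$. Such a summand satisfies the period relations in the variables $i$ and $i+1$.
\end{enumerate}
\end{remark}

\section{Constructing linear resolutions}

In this section, we study the complex $B(A',A)$ for a homomorphism $f:A\rightarrow A'$ of algebras over a lattice. For a right $A$-module $M$, the \emph{Koszul complex} is the subcomplex $M\otimes K^A\subset B(M,A)$. Its differential multiplies the first letter into $M$.

\begin{lemma}\label{lem:kos}
If $A$ is $n$-Koszul, then the inclusion $M\otimes K^A\rightarrow B(M,A)$ induces an isomorphism on $H_j$ for $j\leq n-1$.
\end{lemma}
\begin{proof}
Filter the quotient complex by the rank of the factor in $M$. The graded pieces are $M_r\otimes (B(A)/K^A)$, with differential acting on the second factor. They have no homology in degrees $\leq n$, so the same is true for the quotient.
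\end{proof}

Taking $M=A$, we see that in positive rank the complex $A\otimes K^A$ has no homology in degrees $\leq n-1$. The next proposition reduces the homology of $B(A',A)$ to a question about top degree cycles.

\begin{proposition}\label{prop:large}
Let $n\geq1$, and let $f:A\rightarrow A'$ be a homomorphism of $n$-Koszul algebras. Assume that $f:K^A_r\rightarrow K^{A'}_r$ is surjective for all $r\leq n-1$.
\begin{enumerate}[(i)]
\item If it is also surjective for $r=n$, then $H_j(B(A',A))(L)=0$ whenever $j\leq n-1$ and $j<\rk L$.
\item If $\rk L=n$, then $H_{n-1}(B(A',A))(L)\cong K^{A'}(L)/f(K^A(L))$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma \ref{lem:kos}, we may replace $B(A',A)$ by $A'\otimes K^A$. For $i\geq0$, let
\[
\pi_i:=f^{\otimes i}\otimes\id:\ K^A\longrightarrow K^{A'}_i\otimes K^A
\]
be the map which applies $f$ to the first $i$ letters, and which is zero on words of length less than $i$. Put $F_i:=\ker(\pi_{i+1})$ and $E:=F_0$, so that $F_{-1}=0$. Since $\pi_{i+1}=(\id\otimes\pi_1)\circ\pi_i$, the map $\pi_i$ induces an injection
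\begin{equation}\label{eq:gr}
F_i/F_{i-1}\hookrightarrow K^{A'}_i\otimes E\,.
\end{equation}
Let $x\otimes e\in K^A_i\otimes E$. Then $x\shuffle e\in K^A$ by Lemma \ref{lem:shuffle}. Every shuffle in which $f$ is applied to the first letter of $e$ contributes zero, and therefore
\[
\pi_{i+1}(x\shuffle e)=0\,,\qquad \pi_i(x\shuffle e)=f(x)\otimes e\,.
\]
Consequently, \eqref{eq:gr} is bijective whenever $f:K^A_i\rightarrow K^{A'}_i$ is surjective.

As $\pi_1(F_i)\subset A'_1\otimes F_{i-1}$, the submodules
\[
G_p:=\sum_{r+i\leq p}A'_r\otimes F_i
\]
are subcomplexes of $A'\otimes K^A$, and they form a finite filtration in each rank. The maps \eqref{eq:gr} give injective chain maps
\begin{equation}\label{eq:grcomplex}
G_p/G_{p-1}\hookrightarrow (A'\otimes K^{A'})_p\otimes E\,.
\end{equation}
Here the index $p$ refers to the rank, and $E$ has zero differential, with $E_s$ placed in degree $s$. For $p>0$, the right-hand side has no homology in degrees $\leq n-1$. For $p=0$, both sides are equal to $E$, in which degree and rank coincide.

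In case (i), the map \eqref{eq:grcomplex} is bijective in degrees $\leq n$. Hence $G_p/G_{p-1}$ has no homology in degrees $\leq n-1$ for $p>0$, and the claim follows.

In case (ii), the map \eqref{eq:grcomplex} is bijective for $p<n$, so that $G_{n-1}(L)$ has no homology in degrees $\leq n-1$. The group in question is therefore $H_{n-1}$ of $(G_n/G_{n-1})(L)$. This complex is obtained from $(A'\otimes K^{A'})(L)$ by replacing the top term $K^{A'}(L)$ by $f(K^A(L))$. Since $(A'\otimes K^{A'})(L)$ is exact in degree $n-1$ and its top differential is injective, we obtain the stated quotient.
\end{proof}

\section{Families of subalgebras of \texorpdfstring{$\St$}{St}}

We now apply Proposition \ref{prop:large} to the following subalgebras.

\begin{definition}
A set $\Sigma$ of lines in a lattice $\Lambda$ is a \emph{slab} if there are a homomorphism $\varphi:\Lambda\rightarrow\Z$ and an integer $h\geq1$ such that
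\[
\{w:|\varphi(w)|<h\}\subset\Sigma\subset\{w:|\varphi(w)|\leq h\}\,,
\]
where $\varphi$ is evaluated on a generator of the line $w$. We denote by $\St_\Sigma\subset\St$ the subalgebra spanned by all symbols with entries in $\Sigma$.
\end{definition}

The entries of these symbols are not required to form a basis of a summand. For $\varphi=0$ we recover $\St$ itself, and the restriction of a slab to a summand is again a slab.

In the next three lemmas, $\Sigma$ is a slab as in the definition, and $v$ is a primitive vector in $\Sigma$ with $\varphi(v)=h$. Then $\Sigma\smallsetminus\{v\}$ is also a slab, and we put
\[
A:=\St_{\Sigma\smallsetminus\{v\}}\,,\qquad M:=\St_\Sigma/A\,,\qquad \bL:=\Lambda/\Z v\,.
\]
Clearly $M(L)=0$ if $v\notin L$. The following lemma is the deletion--contraction sequence familiar from Orlik--Solomon algebras.

\begin{lemma}\label{lem:residue}
If $v\in L$, then $[v,w_2,\dots,w_d]\mapsto[\overline{w}_2,\dots,\overline{w}_d]$ defines an isomorphism $M(L)\cong\St(L/\Z v)$.
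\end{lemma}
\begin{proof}
Restricting a cycle of the Tits building to the flags which begin with $v$ gives a map $\rho:\St(L)\rightarrow\St(L/\Z v)$. It is given by the stated formula and vanishes on the symbols not containing $v$, so it is defined on $M(L)$.

A generator of a line $\ell$ in $L/\Z v$ has a lift $\tilde\ell\in L$ with $0\leq\varphi(\tilde\ell)<h$. This lift is primitive and belongs to $\Sigma\smallsetminus\{v\}$. We define
\[
s:\St(L/\Z v)\longrightarrow M(L)\,,\qquad[\ell_2,\dots,\ell_d]\longmapsto[v,\tilde\ell_2,\dots,\tilde\ell_d]\,.
\]
This is well-defined, because in the relation \eqref{eq:simplex} for $(v,\tilde\ell_1,\dots,\tilde\ell_d)$ the term without $v$ lies in $A(L)$. We have $\rho\circ s=\id$. If $w,w'\in\Sigma\smallsetminus\{v\}$ project to the same line, then $v,w,w'$ are dependent, and \eqref{eq:simplex} gives
\[
[v,w',w_3,\dots,w_d]-[v,w,w_3,\dots,w_d]=[w,w',w_3,\dots,w_d]\in A(L)
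\]
for all $w_i\in\Sigma\smallsetminus\{v\}$. Hence $s$ is surjective.
\end{proof}

A \emph{section} of a summand $P\subset\bL$ is a subgroup $\tP\subset\Lambda$ which maps isomorphically onto $P$; it is a summand of $\Lambda$. We define an algebra $\tA$ over $\bL$ by
\[
\tA(P):=\bigoplus_{\tP\text{ section of }P}A(\tP)\,.
\]
Projection of symbols gives a homomorphism $f:\tA\rightarrow\St$ of algebras over $\bL$. A section of a direct sum is the same as a section of each summand, and therefore
\begin{equation}\label{eq:sections}
B(\tA)(P)=\bigoplus_{\tP}B(A)(\tP)\,,\qquad K^{\tA}(P)=\bigoplus_{\tP}K^A(\tP)\,.
\end{equation}

\begin{lemma}\label{lem:link}
The complex $Q:=B(\St_\Sigma)(\Lambda)/B(A)(\Lambda)$ has a finite filtration $0=Q_{-1}\subset Q_0\subset Q_1\subset\cdots$ by subcomplexes such that
\begin{equation}\label{eq:link}
Q_r/Q_{r-1}\cong\bigoplus_{\substack{\Lambda=L'\oplus L\\ v\in L,\ \rk L'=r}}B(A)(L')\otimes B(\St,\tA)(L/\Z v)[1]\,,
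\end{equation}
where $[1]$ raises degrees by one.
\end{lemma}
\begin{proof}
In a decomposition of $\Lambda$, at most one summand contains $v$. Hence $Q$ is spanned by the tensors
\[
a'_1|\cdots|a'_i|\,m\,|a_1|\cdots|a_j
\]
with $m$ in $M$ and all other factors in $A_{>0}$. Let $Q_r$ be spanned by those in which the total rank of $a'_1,\dots,a'_i$ is at most $r$. The only term of the differential that changes this rank is the product $a'_im$, which lowers it.

It remains to identify the factor $m|a_1|\cdots|a_j$. A decomposition $L=L_0\oplus\dots\oplus L_j$ with $v\in L_0$ is the same as a decomposition $L/\Z v=P_0\oplus\dots\oplus P_j$ together with sections of $P_1,\dots,P_j$. The claim now follows from Lemma \ref{lem:residue} and the identity $\rho(ma)=\rho(m)f(a)$.
\end{proof}

\begin{lemma}\label{lem:lift}
Every Coxeter symbol over a summand $P\subset\bL$ lies in $f(K^{\tA}(P))$.
\end{lemma}
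\begin{proof}
Let $y_1,\dots,y_r$ be a basis of $P$. Choose lifts $\tilde y_i$ with $0\leq\varphi(\tilde y_i)<h$, and put $\tilde y_0=0$. They span a section $\tP$, and $|\varphi(\tilde y_i-\tilde y_j)|<h$ for all $i,j$. Thus all letters of $C(\tilde y_1,\dots,\tilde y_r)$ belong to $\Sigma\smallsetminus\{v\}$. By Proposition \ref{prop:cox}, this symbol lies in $K^A(\tP)$, and its image is $C(y_1,\dots,y_r)$.
\end{proof}

For the converse direction, we also need the top homology of the thinnest slabs.

\begin{lemma}\label{lem:thin}
Let $L$ be a lattice of rank $d$, let $\varphi:L\rightarrow\Z$ be nonzero, and assume $(\mathrm C_r)$ for $r<d$. If all letters of $x\in K(L)$ satisfy $|\varphi|\leq1$, then $x$ is a linear combination of Coxeter symbols.
\end{lemma}
\begin{proof}
Call a letter \emph{null} if $\varphi$ vanishes on it. Every other letter of $x$ has a unique generator in $Y:=\varphi^{-1}(1)$. Suppose that $x\neq0$, let $r$ be the least number of null letters in a word of $x$, and let $x_r$ be the corresponding part of $x$. Since $\varphi\neq0$, we have $r<d$.

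Consider a word of $x_r$ in which the positions $i$ and $i+1$ carry a null letter $u$ and a letter $y\in Y$, in some order. Fix the other letters and the plane spanned by $u$ and $y$. The letters of $x$ in this plane are among $u$ and $y+ku$, with $k\in\Z$. By minimality of $r$, no word of $x$ with the given other letters has two letters from $Y$ in the positions $i$ and $i+1$. As the symbols $[y+ku,u]$ are linearly independent, the equation $\mu_i(x)=0$ shows that interchanging $u$ and $y$ does not change the coefficient of the word.

The coefficient of a word in $x_r$ therefore depends only on its subword of null letters and its subword of letters from $Y$. In other words,
\[
x_r=\sum z_{y_1,\dots,y_{d-r}}\shuffle[y_1|\cdots|y_{d-r}]\,,\qquad y_i\in Y\,,
\]
where $z_{y_1,\dots,y_{d-r}}$ is a combination of null words. Applying $\mu_1,\dots,\mu_{r-1}$ to the words which begin with $r$ null letters, we see that $z_{y_1,\dots,y_{d-r}}\in K_r$.

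By \eqref{eq:cox}, the symbol $C(y_{d-r},\dots,y_1)$ is the sum of $[y_1|\cdots|y_{d-r}]$ and of words containing a null letter, and all its letters satisfy $|\varphi|\leq1$. Hence
\[
x-\sum z_{y_1,\dots,y_{d-r}}\shuffle C(y_{d-r},\dots,y_1)
\]
satisfies the assumptions of the lemma, and each of its words has more than $r$ null letters. The subtracted term is a combination of Coxeter symbols, by $(\mathrm C_r)$ and Proposition \ref{prop:cox}. Repeating this step at most $d$ times proves the lemma.
\end{proof}

For $r\geq1$, define the slab
\[
\Sigma_r:=\big\{(w_0,\dots,w_r)\text{ primitive}:|2w_0+w_1|\leq1\big\}\cup\{(1,0,\dots,0)\}
\]
in $\Z^{r+1}$. We can now prove our main result.

\begin{theorem}\label{thm:main}
For every $n\geq0$, the following statements are equivalent.
\begin{enumerate}[(i)]
\item The statement $(\mathrm C_r)$ holds for $1\leq r\leq n$.
\item For every slab $\Sigma$ in a lattice of arbitrary rank, $\St_\Sigma$ is $n$-Koszul.
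\item We have $H_r(B(\St_{\Sigma_r}))(\Z^{r+1})=0$ for $1\leq r\leq n$.
\end{enumerate}
\end{theorem}
\begin{proof}
For $n=0$ all three statements are trivially true, so let $n\geq1$. It is clear that (ii) implies (iii).

\smallskip
\emph{(i) implies (ii).} We use induction on $d=\rk\Lambda$, the case $d=0$ being trivial. Proper summands are covered by the induction hypothesis, so we have to show that
\begin{equation}\label{eq:goal}
H_j(B(\St_\Sigma))(\Lambda)=0\qquad\text{for } j\leq n,\ j<d\,.
\end{equation}

We first show that \eqref{eq:goal} passes from $\Sigma\smallsetminus\{v\}$ to $\Sigma$ if $\varphi(v)=h$. By the induction hypothesis and \eqref{eq:sections}, the algebras $\tA$ and $\St$ over $\bL$ are $n$-Koszul. By (i) and Lemma \ref{lem:lift}, the map $f:K^{\tA}_r\rightarrow K_r$ is surjective for $r\leq n$. Proposition \ref{prop:large}(i) then gives
\[
H_b(B(\St,\tA))(P)=0\qquad\text{for } b\leq n-1,\ b<\rk P\,.
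\]
Consider a summand of \eqref{eq:link}, and integers $a,b\geq0$ with $a+b+1\leq j$. Then $a,b\leq n-1$. Since $j<d=\rk L'+\rk(L/\Z v)+1$, we have $a<\rk L'$ or $b<\rk(L/\Z v)$. Thus at least one of the groups $H_a(B(A))(L')$ and $H_b(B(\St,\tA))(L/\Z v)$ vanishes. By the K\"unneth formula, $H_j(Q_r/Q_{r-1})=0$ for all $r$, and so $H_j(Q)=0$. This means that
\[
H_j(B(A))(\Lambda)\longrightarrow H_j(B(\St_\Sigma))(\Lambda)
\]
is surjective, as required.

Now suppose that $\varphi\neq0$. For the slab consisting of the lines in $\ker\varphi$, the bar complex over $\Lambda$ is zero. Homology commutes with directed unions. The previous step therefore allows us to add an arbitrary set of lines with $|\varphi|=h$, once all lines with $|\varphi|<h$ are present. Induction on $h$ proves \eqref{eq:goal}. Finally, the slab of all lines, which is the case $\varphi=0$, is the union of the slabs $\{|\psi|\leq h\}$ for any fixed $\psi\neq0$.

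\smallskip
\emph{(iii) implies (i).} Let $1\leq r\leq n$, and assume $(\mathrm C_s)$ for $s<r$. By the implication just proved, the algebra of every slab is $(r-1)$-Koszul. We apply the constructions above to $\Lambda=\Z^{r+1}$ and $\Sigma=\Sigma_r$, with $\varphi=2w_0+w_1$, $h=2$ and $v=(1,0,\dots,0)$. In the exact sequence
\[
H_r(B(\St_\Sigma))(\Lambda)\longrightarrow H_r(Q)\longrightarrow H_{r-1}(B(A))(\Lambda)\,,
\]
both outer terms vanish. Hence $H_r(Q)=0$.

We claim that $H_r(Q_0)\rightarrow H_r(Q)$ is injective. For this, it suffices to lift every cycle of $Q/Q_0$ in the top degree $r+1$ to a cycle of $Q$. By Lemma \ref{lem:link}, the leading term of such a cycle, in $Q_s/Q_{s-1}$ say, is a sum of tensors $x\otimes e$. Here $x\in K^A(L')$, and $e$ is a top degree cycle over $L$ whose words begin with $v$. Regard $A\oplus M$ as an algebra; note that $M\otimes M=0$. The complex $Q$ is the part of its bar complex containing a factor from $M$. By Lemma \ref{lem:shuffle}, $x\shuffle e$ is a cycle of $Q$. It lies in $Q_s$ and has leading term $x\otimes e$. Subtracting these cycles lowers $s$, and the claim follows.

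We conclude that $H_{r-1}(B(\St,\tA))(\bL)=H_r(Q_0)=0$. Since $\bL$ has rank $r$, the $(r-1)$-Koszul algebras $\tA$ and $\St$ over $\bL$ are also $r$-Koszul. By Lemma \ref{lem:lift}, the map $K^{\tA}_s\rightarrow K_s$ is surjective for $s<r$. Proposition \ref{prop:large}(ii) and \eqref{eq:sections} now give
\[
K(\bL)=\sum_{\tP\text{ section of }\bL}f\big(K^A(\tP)\big)\,.
\]
As $\varphi(\Lambda)=\Z$ and $\varphi(v)=2$, the form $\varphi$ is nonzero on every such $\tP$. By Lemma \ref{lem:thin}, every element of $K^A(\tP)$ is a combination of Coxeter symbols, and $f$ maps Coxeter symbols to Coxeter symbols. This proves $(\mathrm C_r)$.
\end{proof}

Rognes' conjecture for $\Z$ asserts that the reduced homology of the common basis complex of $\Z^d$ is concentrated in degree $2d-3$. The conjecture of Church--Farb--Putman asserts that $H^{\binom d2-i}(\SL_d(\Z);\Q)=0$ for $i<d-1$.

\begin{corollary}\label{cor:rognes}
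\begin{enumerate}[i)]
\item Conjecture 3 of \cite{CRR} implies that the Steinberg algebra of $\Z$ is Koszul over $\Q$.
\item If $(\mathrm C_d)$ holds over $\kk=\Z$ for all $d$, then Rognes' conjecture for $\Z$ and the conjecture of Church--Farb--Putman are true.
\end{enumerate}
\end{corollary}
\begin{proof}
In both cases $\St$ is Koszul over $\kk$, by Theorem \ref{thm:main} applied to the slab of all lines. For $\kk=\Z$, this is equivalent to Rognes' conjecture by \cite{MPW}; see also \cite[Section 2]{Cx}. It is explained in \cite[\S1.3]{CRR}, using \cite{MNP}, that Rognes' conjecture together with the rational form of $(\mathrm C_d)$ for all $d$ implies the conjecture of Church--Farb--Putman.
\end{proof}

\begin{example}
\begin{enumerate}[i)]
\item The statement $(\mathrm C_1)$ is trivial. Hence every $\St_\Sigma$ is generated in rank one. For the slab of all lines, this is the theorem of Ash--Rudolph.
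\item The module $K(\Z^2)$ consists of the cycles of directed edges in the Farey graph. We have
\[
C(a,b)=[b|a]-[b|b-a]+[a|b-a]\,,\qquad C(a,b)+C(b,a)=[a|b]+[b|a]\,.
\]
Since the Farey triangulation is simply connected, $(\mathrm C_2)$ holds. Hence every $\St_\Sigma$ is defined by relations of rank two. For the slab of all lines, this is Bykovski\u{\i}'s theorem.
\end{enumerate}
\end{example}

Finally, let $\Fenz$ be an odd solution of the Fay identity
\[
\Fenz\bi{X_1}{Y_1}\Fenz\bi{X_2}{Y_2}+\Fenz\bi{X_1-X_2}{-Y_2}\Fenz\bi{X_1}{Y_1+Y_2}+\Fenz\bi{-X_2}{-Y_1-Y_2}\Fenz\bi{X_1-X_2}{Y_1}=0\,,
\]
for example the Kronecker function. Bykovski\u{\i}'s theorem says that
\[
[v_1,\dots,v_d]\longmapsto\det(v_1,\dots,v_d)\prod_{i=1}^d\Fenz\bi{v_i\cdot X}{v_i^*\cdot Y}\,,
\]
defined for bases $(v_i)$ of $\Z^d$ with dual bases $(v_i^*)$, extends to $\St(\Z^d)$. For $d=2$, the value on the standard basis is the bi-period polynomial from which the Kronecker realization of \cite{BKM} is built. If $(\mathrm C_r)$ holds for all $r\leq d$, then Theorem \ref{thm:main} and Lemma \ref{lem:kos} show that
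\[
0\longrightarrow K_d\longrightarrow\St_1\otimes K_{d-1}\longrightarrow\cdots\longrightarrow\St_{d-1}\otimes K_1\longrightarrow\St_d\longrightarrow0
\]
is exact. In this sense, multiple polylogarithms would then account for all higher syzygies of the Fay identity.

\begin{thebibliography}{BMPSW}

\bibitem[AR]{AR} A.~Ash, L.~Rudolph: \emph{The modular symbol and continued fractions in higher dimensions}, Invent. Math. \textbf{55} (1979).

\bibitem[BKM]{BKM} H.~Bachmann, U.~K\"uhn, N.~Matthes: \emph{Realizations of the formal double Eisenstein space}, arXiv:2109.04267.

\bibitem[BMPSW]{BMPSW} B.~Br\"uck, J.~Miller, P.~Patzt, R.~Sroka, J.~Wilson: \emph{On the codimension-two cohomology of $\SL_n(\Z)$}, Adv. Math. \textbf{451} (2024).

\bibitem[By]{By} V.~A.~Bykovski\u{\i}: \emph{Generating elements of the annihilating ideal for modular symbols}, Funct. Anal. Appl. \textbf{37} (2003).

\bibitem[CRR]{CRR} S.~Charlton, D.~Radchenko, D.~Rudenko: \emph{Multiple polylogarithms and the Steinberg module}, arXiv:2505.02202.

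\bibitem[CFP]{CFP} T.~Church, B.~Farb, A.~Putman: \emph{A stability conjecture for the unstable cohomology of $\SL_n\Z$, mapping class groups, and $\operatorname{Aut}(F_n)$}, Contemp. Math. \textbf{620} (2014).

\bibitem[CP]{CP} T.~Church, A.~Putman: \emph{The codimension-one cohomology of $\SL_n\Z$}, Geom. Topol. \textbf{21} (2017).

\bibitem[Cx]{Cx} \emph{Counterexamples to Rognes' connectivity conjecture}, preprint, arXiv:2612.16744.

\bibitem[GKZ]{GKZ} H.~Gangl, M.~Kaneko, D.~Zagier: \emph{Double zeta values and modular forms}, in: Automorphic forms and zeta functions, World Scientific (2006).

\bibitem[Go]{Go} A.~B.~Goncharov: \emph{Multiple polylogarithms, cyclotomy and modular complexes}, Math. Res. Lett. \textbf{5} (1998).

\bibitem[LS]{LS} R.~Lee, R.~H.~Szczarba: \emph{On the homology and cohomology of congruence subgroups}, Invent. Math. \textbf{33} (1976).

\bibitem[Le]{Le} G.~Levin: \emph{Large homomorphisms of local rings}, Math. Scand. \textbf{46} (1980).

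\bibitem[Ma]{Ma} H.~Maazen: \emph{Homology stability for the general linear group}, thesis, Utrecht (1979).

\bibitem[MNP]{MNP} J.~Miller, R.~Nagpal, P.~Patzt: \emph{Stability in the high-dimensional cohomology of congruence subgroups}, Compos. Math. \textbf{156} (2020).

\bibitem[MPW]{MPW} J.~Miller, P.~Patzt, J.~Wilson: \emph{On rank filtrations of algebraic $K$-theory and Steinberg modules}, arXiv:2303.00245.

\bibitem[MM]{MM} J.~Milnor, J.~Moore: \emph{On the structure of Hopf algebras}, Ann. of Math. \textbf{81} (1965).

\bibitem[Ro]{Ro} J.~Rognes: \emph{A spectrum level rank filtration in algebraic $K$-theory}, Topology \textbf{31} (1992).

\bibitem[Xu]{Xu} P.~Xu: \emph{Presenting restricted Steinberg modules of general linear groups}, arXiv:2607.03642.

\end{thebibliography}

\end{document}
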